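\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\dash}{\text{-}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}
\counterwithin*{claim}{section}

\newenvironment{claimproof}{\begin{proof}[Proof of Claim~\theclaim]\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}

\begin{document}

\title{On induced and distant versions of Menger's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a graph of maximum degree $\Delta\ge 2$ contains either $k$ pairwise non-adjacent paths between two given vertex sets or a separator of size $\Delta^{O(1)}k$, improving the previous bound of $2^{O(\Delta^2)}k$. We also obtain a polynomial bound for graphs excluding a topological minor. For paths at distance at least three, we show that no bound exists at all, which disproves a conjecture of Hendrey, Norin, Steiner and Turcotte.
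\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite graph and let $X,Y\subseteq V(G)$. An \emph{$X\dash Y$-path} is a path, possibly of length zero, from a vertex of $X$ to a vertex of $Y$. A set of vertices \emph{separates} $X$ and $Y$ if it meets all such paths. Two paths are \emph{non-adjacent} if they have no common vertex and no edge joins them. Our starting point is the following classical theorem.

\begin{thm}[Menger's theorem \cite{Menger}]\label{thm:menger}
The maximum number of pairwise disjoint $X\dash Y$-paths in a graph equals the minimum size of a set separating $X$ and $Y$.
\end{thm}

Georgakopoulos and Papasoglu \cite{GP} and Albrechtsen et al.\ \cite{AHJKW} conjectured a coarse analogue: either there are $k$ paths pairwise at distance at least $d$, or fewer than $k$ balls of bounded radius separate $X$ and $Y$. Both groups proved this for $k=2$. Nguyen, Scott and Seymour refuted it for $k=d=3$ \cite{NSS1}, and then refuted the weak form in which any bounded number of balls is allowed \cite{NSS2}. The weak form does hold on surfaces \cite{BPP} and for graphs excluding a minor \cite{Liu}.

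When the maximum degree is bounded, so is the size of a ball of bounded radius. For this setting, Hendrey, Norin, Steiner and Turcotte \cite{HNST} proposed the following.

\begin{conj}[\cite{HNST}]\label{conj:maxdegree}
For all $d,\Delta\in\N$ there is $C=C(d,\Delta)$ with the following property. For every $k\in\N$, every graph $G$ of maximum degree at most $\Delta$ and all $X,Y\subseteq V(G)$, there exist either
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $k$ $X\dash Y$-paths pairwise at distance at least $d$, or
\item fewer than $Ck$ vertices which together separate $X$ and $Y$.
\end{enumerate}
\end{conj}

Their main theorem is the case $d=2$, with $C=2^{\chi'_s(G)}$, where $\chi_s'$ is the strong chromatic index. Since $\chi'_s(G)\le 2\Delta^2$, it implies the following.

\begin{thm}[\cite{HNST}]\label{thm:hnst}
If a graph of maximum degree at most $\Delta$ has at least $2^{2\Delta^2}k$ pairwise disjoint $X\dash Y$-paths, then it has $k$ pairwise non-adjacent $X\dash Y$-paths.
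\end{thm}

Gartland, Korhonen and Lokshtanov \cite{GKL} independently proved this case with $C=(\Delta+1)^{\Delta^2+1}$, and asked how far the dependence on $\Delta$ can be improved. To our knowledge, $2^{O(\Delta^2)}$ has remained the best bound. Our first main result makes it polynomial.

\begin{thm}\label{thm:poly}
There is an absolute constant $c\ge1$ such that the following holds. If $k\in\N$, $\Delta\ge2$, $G$ is a graph of maximum degree at most $\Delta$ and $X,Y\subseteq V(G)$, then $G$ contains either
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $k$ pairwise non-adjacent $X\dash Y$-paths, or
\item a set of fewer than $\Delta^{c}k$ vertices separating $X$ and $Y$.
\end{enumerate}
\end{thm}

Disjoint copies of $K_{\Delta+1}$, with $X=Y=V(G)$, show that $C(2,\Delta)\ge\Delta+1$ is necessary. The optimal constant is therefore $\Delta^{\Theta(1)}$. Our exponent $c$ is very large, and we do not decide whether $O(\Delta)$ suffices, a possibility raised in \cite{GKL}.

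The proofs in \cite{HNST,GKL} repeat one basic step: contract some small disjoint subgraphs, apply Menger's theorem, and undo the contraction. Korhonen \cite{Korhonen} had earlier used such a step for treewidth. Each step loses at least a constant factor, and about $\Delta^2$ steps are used. We use the same step, but only on a bounded-degree random sample of the possible contractions, chosen so that every dense set of vertices contains a member of the sample. A bounded number of steps then halves a suitable measure of density, and $O(\log\Delta)$ steps suffice in total. The details are in Section~\ref{sec:maxdegree}.

Both \cite{HNST} and \cite{GKL} extend their results to graphs with no $K_r$ topological minor, that is, with no subgraph isomorphic to a subdivision of $K_r$. The constant obtained in \cite{HNST} is $2^{O(r^8)}$. In Section~\ref{sec:subdivision} we combine their reduction with Theorem~\ref{thm:poly} to obtain the following.

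\begin{thm}\label{thm:topological}
There is an absolute constant $c'$ such that the following holds. If $k\in\N$, $r\ge2$, $G$ is a graph with no $K_r$ topological minor and $X,Y\subseteq V(G)$, then $G$ contains either
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $k$ pairwise non-adjacent $X\dash Y$-paths, or
\item a set of fewer than $r^{c'}k$ vertices separating $X$ and $Y$.
\end{enumerate}
\end{thm}

We now turn to $d\ge3$. Neither of the counterexamples mentioned above settles Conjecture~\ref{conj:maxdegree}. The graphs in \cite{NSS1} have separators of bounded size, and those in \cite{NSS2} have unbounded degree. Nguyen, Scott and Seymour \cite[Section~3]{NSS2} explain how to leave just one vertex of degree more than three, and leave open whether this last vertex can be eliminated. Our second main result, proved in Section~\ref{sec:subcubic}, shows that Conjecture~\ref{conj:maxdegree} is false.

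\begin{thm}\label{thm:counterexample}
Let $(d,\Delta)\in\{(3,4),(4,3)\}$. For every $m\in\N$, there are a graph $G$ of maximum degree at most $\Delta$ and sets $X,Y\subseteq V(G)$ such that $G$ has $m$ pairwise disjoint $X\dash Y$-paths, but no three $X\dash Y$-paths pairwise at distance at least $d$.
\end{thm}

In particular, the weak coarse Menger conjecture fails for three paths in subcubic graphs, and Theorem~\ref{thm:poly} cannot be extended to any larger distance, whatever bound is allowed. Conjecture~\ref{conj:maxdegree} holds for $d\le2$, is easy for $\Delta\le2$, and by Theorem~\ref{thm:counterexample} fails in all other cases except possibly $d=\Delta=3$. We leave this one case open.

\section{Graphs with bounded maximum degree}\label{sec:maxdegree}

Throughout this section the sets $X$ and $Y$ are fixed. For a graph $H$, let $\kappa(H)$ be the maximum number of disjoint paths in $H$ from $X\cap V(H)$ to $Y\cap V(H)$. Bounds on degrees are allowed to be real numbers. We will deduce Theorem~\ref{thm:poly} by iterating the following result.

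\begin{thm}\label{thm:reduction}
There are constants $c_0\ge 1$ and $\Delta_0\ge2$ such that, for all $\Delta\ge\Delta_0$, every graph $G$ of maximum degree at most $\Delta$ has an induced subgraph $G'$ of maximum degree at most $\Delta^{9/10}$ with $\kappa(G')\ge\Delta^{-c_0}\kappa(G)$.
\end{thm}

We begin with the contraction step of \cite{Korhonen,HNST,GKL}, in the form we need.

\begin{lem}\label{lem:triangles}
If $\mathcal T$ is a family of pairwise disjoint triangles in a graph $H$, then there is a set $Z$, consisting of one vertex from each triangle of $\mathcal T$, with $\kappa(H-Z)\ge\kappa(H)/3$.
\end{lem}

\begin{proof}
Contract each triangle of $\mathcal T$ to a vertex. If a set separates the images of $X$ and $Y$, then its preimage is at most three times as large and separates $X$ and $Y$ in $H$. By Theorem~\ref{thm:menger}, there are at least $\kappa(H)/3$ disjoint paths between these images. Each lifts to an $X\dash Y$-path of $H$ using at most two vertices of any triangle of $\mathcal T$, since the vertices at which it enters and leaves the triangle are equal or adjacent. No triangle of $\mathcal T$ meets two of the lifts, so each contains an unused vertex.
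\end{proof}

The next two lemmas are probabilistic. Recall the Lov\'asz Local Lemma \cite[Chapter~5]{AS}: if each event $E_i$ in a finite family is mutually independent of the other events with indices outside a set $I_i$, and there are $x_i\in[0,1)$ with $\Pr(E_i)\le x_i\prod_{j\in I_i}(1-x_j)$ for all $i$, then with positive probability no $E_i$ occurs. Applying it to events indexed by connected sets, as we do, goes back to Frieze and Molloy \cite{FM} and Bilu and Linial \cite{BL}.

\begin{lem}\label{lem:lll}
Let $\Gamma$ be a graph of maximum degree at most $b$, where $b\ge2$, and consider a family of independent random variables. For every non-empty $S\subseteq V(\Gamma)$ with $\Gamma[S]$ connected, let $E_S$ be an event of probability at most $(2b)^{-3|S|}$, determined by a set $\mathcal V_S$ of these variables. Suppose that $\mathcal V_S\cap\mathcal V_{S'}=\emptyset$ whenever $S$ and $S'$ are disjoint and no edge of $\Gamma$ joins them. Then with positive probability no $E_S$ occurs.
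\end{lem}

\begin{proof}
Let $x_S:=(4b^3)^{-|S|}$. A connected set of size $s$ containing a vertex $v$ is the vertex set of a closed walk of length $2s-2$ starting at $v$, so there are at most $b^{2s-2}$ such sets. Hence the sum of $x_{S'}$ over all connected $S'$ which meet $S$ or its neighbourhood is at most
\[
(b+1)|S|\sum_{s\ge1}b^{2s-2}(4b^3)^{-s}=\frac{(b+1)|S|}{b^2(4b-1)}\le\frac{|S|}{4}.
\]
As $1-x\ge e^{-2x}$ for $0\le x\le\frac12$, the product of $1-x_{S'}$ over these sets is at least $2^{-|S|}$. Since $x_S2^{-|S|}=(2b)^{-3|S|}$, the Local Lemma applies.
\end{proof}

A \emph{triple system} is a $3$-uniform hypergraph in which repeated edges are allowed. The following lemma is a variant of the additive sparsification of hypergraphs by Bansal, Svensson and Trevisan \cite{BST}, and we prove it by the same method of repeated halving. What matters is that $M$ does not depend on $D$.

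\begin{lem}\label{lem:sample}
For every $\varepsilon>0$ there is $M\in\N$ with the following property. Every triple system $\mathcal H$ of maximum degree at most $D$ has a subsystem $\mathcal H^\ast$ of maximum degree at most $M$ such that every vertex set $S$ containing no edge of $\mathcal H^\ast$ contains at most $\varepsilon D|S|$ edges of $\mathcal H$.
\end{lem}

\begin{proof}
Write $e_{\mathcal H}(S)$ for the number of edges of $\mathcal H$ contained in $S$.

\begin{claim}\label{claim:halving}
If $D$ is sufficiently large, then every triple system $\mathcal H$ of maximum degree at most $D$ has a subsystem $\mathcal H'$ of maximum degree at most $D/2+D^{2/3}$ such that, for all $S$,
\begin{equation}\label{eq:halving}
e_{\mathcal H}(S)\le 2e_{\mathcal H'}(S)+2D^{2/3}|S|.
\end{equation}
\end{claim}

\begin{claimproof}
Keep each edge independently with probability $\frac12$. Let $\Gamma$ be the graph in which two vertices are adjacent if they lie in a common edge of $\mathcal H$; it has maximum degree at most $2D$. Let $E_{\{v\}}$ be the event that the degree of $v$ in $\mathcal H'$ exceeds $D/2+D^{2/3}$. For connected $S$ with $|S|\ge2$, let $E_S$ be the event that \eqref{eq:halving} fails. In both cases $E_S$ is determined by the edges meeting $S$, and concerns a sum of at most $D|S|$ fair coins deviating from its mean by more than $D^{2/3}|S|$ in a given direction. By Hoeffding's inequality,
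\[
\Pr(E_S)\le\exp(-2D^{1/3}|S|)\le(4D)^{-3|S|}.
\]
By Lemma~\ref{lem:lll}, some outcome avoids all these events. Inequality \eqref{eq:halving} is trivial for singletons, and follows for arbitrary $S$ by summing over the components of $\Gamma[S]$.
\end{claimproof}

Choose $M\ge512$ so that Claim~\ref{claim:halving} holds for all $D\ge M$, and so that $44M^{-1/3}\le\min\{\varepsilon,1\}$. Let $D_0:=D$ and $D_{i+1}:=D_i/2+D_i^{2/3}$. Whenever $D_i\ge M$ we have $D_{i+1}\le\frac34D_i$, so there is a least $n\ge0$ with $D_n<M$, and
\[
\sum_{i<n}D_i^{-1/3}\le M^{-1/3}\sum_{j\ge0}(3/4)^{j/3}\le11M^{-1/3}.
\]
It follows that $2^iD_i=D\prod_{j<i}(1+2D_j^{-1/3})\le De^{1/2}\le2D$ for all $i\le n$. Apply Claim~\ref{claim:halving} successively with $D_0,\dots,D_{n-1}$, and let $\mathcal H^\ast$ be the result. Its maximum degree is at most $D_n<M$. If $e_{\mathcal H^\ast}(S)=0$, then
\[
e_{\mathcal H}(S)\le\sum_{i<n}2^{i+1}D_i^{2/3}|S|\le4D|S|\sum_{i<n}D_i^{-1/3}\le\varepsilon D|S|.\qedhere
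\]
\end{proof}

We now come to the main step. It shows that any prescribed set of vertices can be kept while most edges leaving it are destroyed.

\begin{lem}\label{lem:thin}
There is a constant $c_1\ge1$ such that the following holds. If $\Delta\ge2$, $G$ is a graph of maximum degree at most $\Delta$ and $R\subseteq V(G)$, then there is a set $W$ with $R\subseteq W\subseteq V(G)$ such that $\kappa(G[W])\ge\Delta^{-c_1}\kappa(G)$ and every vertex of $R$ has at most $3\sqrt\Delta$ neighbours in $W\setminus R$.
\end{lem}

\begin{proof}
For $u\in R$, let $N_u:=N_G(u)\setminus R$. Let $H$ be obtained from $G$ by making every $N_u$ a clique. Clearly $\kappa(H)\ge\kappa(G)$. We will delete vertices outside $R$ while working in $H$, and return to $G$ only once, using the next claim.

\begin{claim}\label{claim:return}
If $R\subseteq W\subseteq V(G)$, then $\kappa(H[W])\le(\Delta+1)\kappa(G[W])$.
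\end{claim}

\begin{claimproof}
Let $Z$ separate $X$ and $Y$ in $G[W]$, and let $Z'$ be the union of $Z$ and the sets $N_u\cap W$ with $u\in Z\cap R$. Then $|Z'|\le(\Delta+1)|Z|$. Suppose that $H[W]-Z'$ has an $X\dash Y$-path. Any edge of this path which is not in $G$ has both ends in some $N_u$, and necessarily $u\notin Z$. Replacing each such edge by the path of length two through $u$ gives a walk from $X$ to $Y$ in $G[W]-Z$, which is impossible. So $Z'$ separates $X$ and $Y$ in $H[W]$, and Theorem~\ref{thm:menger} gives the claim.
\end{claimproof}

For $\Psi>0$, call a set $U\subseteq V(G)\setminus R$ \emph{$\Psi$-sparse} if
\[
\sum_{u\in R}|N_u\cap S|^3\le\Psi|S|\qquad\text{for all }S\subseteq U.
\]
Since $|N_u|\le\Delta$ and every vertex lies in at most $\Delta$ of the sets $N_u$, the set $V(G)\setminus R$ is $\Delta^3$-sparse. Let $L:=108$, and let $M$ be given by Lemma~\ref{lem:sample} for $\varepsilon=L^{-3}$.

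\begin{claim}\label{claim:round}
Every $\Psi$-sparse set $U$ has a $(\Psi/2+4\Delta)$-sparse subset $U'$ such that $\kappa(H[R\cup U'])\ge3^{-3M}\kappa(H[R\cup U])$.
\end{claim}

\begin{claimproof}
By averaging, every non-empty $S\subseteq U$ contains a vertex $v$ with $\sum_{u:\,v\in N_u}|N_u\cap S|^2\le\Psi$. Choosing vertices from last to first, we can therefore order $U$ as $v_1,\dots,v_n$ so that the \emph{ranks}
\[
\rho_u(v_i):=|N_u\cap\{v_1,\dots,v_i\}|\qquad(v_i\in N_u)
\]
satisfy
\begin{equation}\label{eq:ranks}
\sum_{u:\,v\in N_u}\rho_u(v)^2\le\Psi\qquad\text{for all }v\in U.
\end{equation}
For fixed $u$, the vertices of $N_u\cap U$ have distinct positive integer ranks.

Form a triple system on $U$ by taking, for each $u\in R$, one copy of every three-element subset of $N_u\cap U$. Each triple is a triangle of $H$. Call a triple arising from $u$ \emph{balanced} if the largest of its three ranks $\rho_u$ is at most $L$ times the smallest.

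Consider an unbalanced triple arising from $u$, and let $v$ be its vertex of largest rank. Given $u$ and $v$, there are at most $\rho_u(v)/L$ choices for the vertex of smallest rank and at most $\rho_u(v)$ for the third vertex. By \eqref{eq:ranks}, every $S\subseteq U$ contains at most $\Psi|S|/L$ unbalanced triples.

If a balanced triple arises from $u$ and contains $v$, then all its ranks are at most $L\rho_u(v)$. By \eqref{eq:ranks}, the system $\mathcal H$ of balanced triples has maximum degree at most $L^2\Psi$. Let $\mathcal H^\ast$ be given by Lemma~\ref{lem:sample} with $D=L^2\Psi$. Each triple of $\mathcal H^\ast$ meets fewer than $3M$ others, so we can greedily partition $\mathcal H^\ast$ into $3M$ classes of pairwise disjoint triples. Starting from $H[R\cup U]$, go through the classes in turn, each time applying Lemma~\ref{lem:triangles} to those triples of the class which have not yet lost a vertex. We obtain a set $U'\subseteq U$ which contains no triple of $\mathcal H^\ast$ and satisfies the required bound on $\kappa$.

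Let $S\subseteq U'$. By the choice of $\mathcal H^\ast$, the set $S$ contains at most $L^{-3}L^2\Psi|S|=\Psi|S|/L$ balanced triples, and hence at most $2\Psi|S|/L$ triples in all. Since $x^3\le27\binom x3+4x$ for every integer $x\ge0$,
\[
\sum_{u\in R}|N_u\cap S|^3\le27\cdot\frac{2\Psi|S|}{L}+4\Delta|S|=\Bigl(\frac\Psi2+4\Delta\Bigr)|S|.\qedhere
\]
\end{claimproof}

Apply Claim~\ref{claim:round} $j:=\lceil2\log_2\Delta\rceil\le3\log_2\Delta$ times, starting from $V(G)\setminus R$. As $2^{-j}\Delta^3+8\Delta\le9\Delta$, the resulting set $U$ is $9\Delta$-sparse. Taking $S=N_u\cap U$ gives $|S|^3\le9\Delta|S|$, so $|N_u\cap U|\le3\sqrt\Delta$ for all $u\in R$. Let $W:=R\cup U$. By Claim~\ref{claim:return},
\[
\kappa(G[W])\ge\frac{\kappa(G)}{(\Delta+1)3^{3Mj}}\ge\Delta^{-(15M+2)}\kappa(G).\qedhere
\]
\end{proof}

Lemma~\ref{lem:thin} says nothing about edges with both ends inside $R$ or both ends outside $R$. We deal with these in two stages. First, we choose $R$ so that it detects every dense subgraph. As in the container method \cite{Sapozhenko}, a dense set is represented by a much smaller random subset.

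\begin{lem}\label{lem:detect}
If $\Delta$ is sufficiently large, then every graph $G$ of maximum degree at most $\Delta$ has a set $R\subseteq V(G)$ such that
\begin{enumerate}[label=\normalfont(\alph*)]
\item every vertex of $G$ has at most $2\Delta^{4/5}$ neighbours in $R$, and
\item if $S\ne\emptyset$ and $G[S]$ has minimum degree at least $\Delta^{4/5}$, then some vertex of $R$ has more than $3\sqrt\Delta$ neighbours in $S$.
\end{enumerate}
\end{lem}

\begin{proof}
For $T\subseteq V(G)$, let $B(T)$ be the set of vertices with more than $3\sqrt\Delta$ neighbours in $T$. Call $T$ \emph{expanding} if $|B(T)|>\Delta^{1/4}|T|$. Note that expanding sets have at least two vertices. Let $\Gamma$ be the graph on $V(G)$ joining vertices at distance one or two in $G$; it has maximum degree at most $\Delta^2$.

Put each vertex in $R$ independently with probability $\Delta^{-1/5}$. Let $E_{\{v\}}$ be the event that (a) fails at $v$. By Chernoff's bound, its probability is at most $\exp(-\Delta^{4/5}/3)$. If $T$ is expanding and $\Gamma[T]$ is connected, let $E_T$ be the event that $R\cap B(T)=\emptyset$. Its probability is at most $\exp(-\Delta^{1/20}|T|)$. For all other connected $T$, let $E_T$ be empty. Each $E_T$ is determined by the choices at vertices having a $G$-neighbour in $T$, and has probability at most $(2\Delta^2)^{-3|T|}$. By Lemma~\ref{lem:lll}, we can choose $R$ so that none of these events occurs. In particular, (a) holds.

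Let $S$ be as in (b), and put each vertex of $S$ in $T$ independently with probability $12\Delta^{-3/10}$. For each vertex of $S$, the number of its neighbours in $T$ is binomial with mean at least $12\sqrt\Delta$. By Chebyshev's inequality, the vertex lies in $B(T)$ with probability at least $\frac12$. Thus
\[
\mathbb E\bigl[|B(T)|-\Delta^{1/4}|T|\bigr]\ge\bigl(\tfrac12-12\Delta^{-1/20}\bigr)|S|>0,
\]
and $S$ has an expanding subset $T$. The $G$-neighbours of any vertex form a clique of $\Gamma$, so $B(T)$ is the union of the sets $B(T')$ over the components $T'$ of $\Gamma[T]$. Hence some component $T'$ is expanding. Then $R$ meets $B(T')$, which proves (b).
\end{proof}

Together, Lemmas~\ref{lem:thin} and~\ref{lem:detect} will give an induced subgraph of small degeneracy, which may still have vertices of large degree. For the second stage, we split such a graph into boundedly many parts of small maximum degree, by a layering argument in the style of Baker \cite{Baker}.

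\begin{lem}\label{lem:layers}
Let $1\le a\le\Delta$, let $z>1$, and let $q$ be an integer with $z^{q-1}\ge4\Delta$. If a graph $G$ has maximum degree at most $\Delta$ and an orientation with all out-degrees at most $a$, then $V(G)$ can be partitioned into $q$ sets, each inducing a subgraph of maximum degree at most $5az$.
\end{lem}

\begin{proof}
Define a non-negative matrix $A$ indexed by $V(G)$ by
\[
(Aw)(u):=\frac1{4a}\sum_{v\to u}w(v)+\frac1{4\Delta}\sum_{u\to v}w(v).
\]
Every column of $A$ has sum at most $\frac14+\frac14$, so $w:=\sum_{i\ge0}A^i\mathbf 1$ converges to a positive vector with $w\ge Aw$. In particular, $w(v)\le4\Delta\,w(u)$ whenever $u$ and $v$ are adjacent. So the \emph{levels} $\lfloor\log_zw(\cdot)\rfloor$ of adjacent vertices differ by at most $q-1$.

Partition the vertices according to their level modulo $q$. If $v$ is a neighbour of $u$ in the same part, then they have the same level, and so $w(v)>w(u)/z$. As $w(u)\ge(Aw)(u)$, at most $4az$ in-neighbours of $u$ have this property. Including out-neighbours, $u$ has at most $4az+a\le5az$ neighbours in its part.
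\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $\Delta$ be sufficiently large. Take $R$ from Lemma~\ref{lem:detect}, and let $W$ be given by Lemma~\ref{lem:thin} for this $R$.

Consider a non-empty set $S\subseteq W$. If $S\subseteq R$, then all degrees in $G[S]$ are at most $2\Delta^{4/5}$ by (a). Otherwise, no vertex of $R$ has more than $3\sqrt\Delta$ neighbours in $S\setminus R$, so by (b) some vertex of $G[S\setminus R]$ has degree less than $\Delta^{4/5}$. By (a), this vertex has degree at most $3\Delta^{4/5}$ in $G[S]$. Repeatedly removing a vertex of minimum degree therefore orients $G[W]$ with all out-degrees at most $a:=3\Delta^{4/5}$.

By Lemma~\ref{lem:layers} with $z=\Delta^{1/20}$ and $q=22$, there is a partition $V_1,\dots,V_{22}$ of $W$ in which each part induces a subgraph of maximum degree at most $15\Delta^{17/20}$. Let $W_0:=W$. For $i=1,\dots,22$, apply Lemma~\ref{lem:thin} to the graph $G[W_{i-1}]$ and the set $V_i\cap W_{i-1}$, obtaining $W_i\subseteq W_{i-1}$. Let $G':=G[W_{22}]$. Every vertex of $G'$ has at most $3\sqrt\Delta$ neighbours in $G'$ outside its own part. So the maximum degree of $G'$ is at most $15\Delta^{17/20}+3\sqrt\Delta\le\Delta^{9/10}$. Lemma~\ref{lem:thin} was used $23$ times, so $\kappa(G')\ge\Delta^{-23c_1}\kappa(G)$.
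\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $c:=10c_0+2\lceil\Delta_0\rceil^2$, and suppose that (2) fails. Then $\kappa(G)\ge\Delta^ck$ by Theorem~\ref{thm:menger}. Apply Theorem~\ref{thm:reduction} with the degree bounds $\Delta^{(9/10)^i}$ for $i=0,1,\dots$, until the bound falls below $\Delta_0$. Since $\sum_{i\ge0}(9/10)^i=10$, we obtain an induced subgraph $G'$ of maximum degree less than $\Delta_0$ with
\[
\kappa(G')\ge\Delta^{-10c_0}\kappa(G)\ge2^{2\lceil\Delta_0\rceil^2}k.
\]
By Theorem~\ref{thm:hnst}, $G'$ has $k$ pairwise non-adjacent $X\dash Y$-paths. As $G'$ is induced, they are also non-adjacent in $G$.
\end{proof}

\section{Excluding a topological minor}\label{sec:subdivision}

The argument in this section is that of \cite{HNST} (see also \cite{GKL}), with Theorem~\ref{thm:poly} as its input. We include it to verify that all losses are polynomial.

Let $(T,(V_t)_{t\in V(T)})$ be a tree-decomposition of a graph $G$. Its \emph{adhesion} is the maximum of $|V_t\cap V_{t'}|$ over the edges $tt'$ of $T$. The \emph{torso} at $t$ is obtained from $G[V_t]$ by making $V_t\cap V_{t'}$ a clique for every neighbour $t'$ of $t$. We use two known results.

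\begin{thm}[Grohe and Marx \cite{GM}, in the form of Erde and Wei{\ss}auer \cite{EW}]\label{thm:structure}
Every graph with no $K_r$ topological minor has a tree-decomposition of adhesion less than $r^2$ in which each torso has no $K_{2r^2}$ minor or has fewer than $r^2$ vertices of degree at least $2r^4$.
\end{thm}

\begin{thm}[Duchet and Meyniel \cite{DM}]\label{thm:duchet}
Every $n$-vertex graph with no $K_h$ minor has an independent set of size at least $n/(2h)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:topological}]
Let $K:=(2r^4)^c\ge4r^2$ and $\varepsilon:=1/(8K)$. We show by induction on $|V(G)|$ that if $G$ has a family $\mathcal P$ of $n\ge1$ disjoint $X\dash Y$-paths, then it has at least $\varepsilon n+\frac12$ pairwise non-adjacent ones. As $8K\le r^{5c+3}$, the theorem then follows from Theorem~\ref{thm:menger}. If $n\le4K$, one path suffices, so assume that $n>4K$.

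Take a tree-decomposition as in Theorem~\ref{thm:structure}. For each $P\in\mathcal P$, the nodes whose bags meet $P$ form a subtree of $T$. Suppose that two of these subtrees are disjoint, and take an edge of $T$ on the path between them. It yields a set $Z$ of fewer than $r^2$ vertices and a partition of $V(G)\setminus Z$ into two sets with no edges between them, each containing a path of $\mathcal P$. Together these two sets contain at least $n-r^2$ paths of $\mathcal P$. Applying induction to both gives at least $\varepsilon(n-r^2)+1\ge\varepsilon n+\frac12$ pairwise non-adjacent paths.

We may thus assume that the subtrees pairwise intersect. They then have a common node $t$, so $V_t$ meets every path of $\mathcal P$. Let $H$ be obtained from $G[V_t]$ by making $N_G(C)$ a clique for every component $C$ of $G-V_t$. Each $N_G(C)$ lies in $V_t\cap V_{t'}$ for some neighbour $t'$ of $t$, so $H$ is a subgraph of the torso at $t$. Traverse each path of $\mathcal P$ from $X$ to $Y$, and let $X^\ast$ and $Y^\ast$ consist of the first and the last vertices in $V_t$ of these paths, respectively. Restricting the paths to $V_t$ gives $n$ disjoint $X^\ast\dash Y^\ast$-paths in $H$.

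\begin{claim}
The graph $H$ has at least $n/(2K)$ pairwise non-adjacent $X^\ast\dash Y^\ast$-paths.
\end{claim}

\begin{claimproof}
If $H$ has no $K_{2r^2}$ minor, contract each of the $n$ paths and delete all other vertices. Theorem~\ref{thm:duchet} then gives $n/(4r^2)\ge n/K$ pairwise non-adjacent paths. Otherwise, deleting fewer than $r^2$ vertices leaves a graph of maximum degree at most $2r^4$ containing at least $n-r^2$ of the paths. Theorem~\ref{thm:poly} then gives $\lfloor(n-r^2)/K\rfloor\ge n/K-2\ge n/(2K)$ pairwise non-adjacent paths.
\end{claimproof}

For each path $Q$ given by the claim, let $Q^+$ be the union of $V(Q)$ and all components of $G-V_t$ with a neighbour in $Q$. Then $G[Q^+]$ is connected and meets both $X$ and $Y$. Since $N_G(C)$ is a clique of $H$, no component $C$ has neighbours in two of these paths. So the sets $Q^+$ are pairwise disjoint, and no edge of $G$ joins two of them. Choosing an $X\dash Y$-path in each gives $n/(2K)\ge\varepsilon n+\frac12$ pairwise non-adjacent paths in $G$.
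\end{proof}

\section{Subcubic graphs and larger distances}\label{sec:subcubic}

In this section we prove Theorem~\ref{thm:counterexample}. From \cite{NSS1} we take the idea of a binary tree whose root must be used by one of any two distant paths. In that construction the other parts of the graph attach at the leaves. We instead attach paths at all heights of the tree, and join neighbouring subtrees by order-reversing matchings. This allows many disjoint paths while keeping the degrees bounded.

A \emph{block} is a graph $H$ together with a \emph{root} $r$, two non-empty sequences of vertices $S=(s_1,\dots,s_p)$ and $T=(t_1,\dots,t_q)$, and a collection of paths called \emph{caps}. We require the vertices in the cyclic sequence
\[
s_p,\dots,s_1,\ r,\ t_1,\dots,t_q
\]
to be distinct, and call this sequence the \emph{boundary} of $H$. Two paths in $H$ are \emph{compatible} if they are disjoint and no cap meets both. Two paths \emph{cross} with respect to a cyclic sequence if their ends are four distinct members of the sequence, and the ends of one alternate with the ends of the other. A block is \emph{good} if
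\begin{enumerate}[label=\normalfont(G\arabic*)]
\item no two compatible paths cross with respect to the boundary, and
\item of any two compatible $S\dash T$-paths, one contains $r$.
\end{enumerate}

Let $H'$ and $H''$ be disjoint blocks, with roots $r',r''$ and sequences
\[
S'=(s'_1,\dots,s'_p),\quad T'=(t'_1,\dots,t'_m),\quad S''=(s''_1,\dots,s''_m),\quad T''=(t''_1,\dots,t''_q).
\]
Let $J$ be obtained from $H'\cup H''$ by adding the \emph{matching edges} $t'_is''_{m+1-i}$ for $1\le i\le m$. We define three \emph{joins} of $H'$ and $H''$.
\begin{itemize}
\item The \emph{plain join} is obtained from $J$ by adding a new root $r$ adjacent to $r'$ and $r''$, and setting $S:=S'$ and $T:=T''$.
\item The \emph{left join} is obtained from the plain join by subdividing $r'r$ with a new vertex $s$, and setting $S:=(s,s'_1,\dots,s'_p)$.
\item The \emph{right join} is obtained from the plain join by subdividing $rr''$ with a new vertex $t$, and setting $T:=(t,t''_1,\dots,t''_q)$.
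\end{itemize}
In each case, the caps are those of $H'$ and $H''$, together with the new path $C$ from $r'$ through $r$ to $r''$.

\begin{lem}\label{lem:join}
Every join of two good blocks is good.
\end{lem}

\begin{proof}
Let $H$ be a join of good blocks $H'$ and $H''$, with notation as above. Compatibility will refer to $H$; it implies compatibility in $H'$ or $H''$ for paths lying there. Let $\sigma$ be the cyclic sequence
\[
s'_p,\dots,s'_1,\ r',\ t''_q,\dots,t''_1,\ r''.
\]

\begin{claim}\label{claim:disc}
No two compatible paths in $J$ cross with respect to $\sigma$.
\end{claim}

\begin{claimproof}
Draw two round discs side by side. Place the boundary of $H'$ clockwise around the left disc, so that $t'_1,\dots,t'_m$ face the right disc, from top to bottom. Place the boundary of $H''$ anticlockwise around the right disc, so that $s''_m,\dots,s''_1$ face the left disc, from top to bottom. Join the discs by a strip attached along two arcs containing exactly $T'$ and $S''$, and draw the matching edges as disjoint curves along the strip. The result is a topological disc, around which the remaining boundary vertices appear in the order $\sigma$.

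Let $P$ and $Q$ be compatible paths in $J$ with all their ends in $\sigma$. Deleting the matching edges cuts them into subpaths, each lying in $H'$ or $H''$ and having its ends on the boundary of that block. Represent each subpath by the straight chord between its ends, or by a point if it has length zero. By (G1) for $H'$ and $H''$, no chord or point of $P$ meets a chord or point of $Q$. Adding back the matching edges, we obtain disjoint curves in a disc, one joining the ends of $P$ and one joining the ends of $Q$. So their ends do not alternate.
\end{claimproof}

\begin{claim}\label{claim:across}
There are no two compatible paths in $J$ from $S'\cup\{r'\}$ to $T''\cup\{r''\}$.
\end{claim}

\begin{claimproof}
Suppose that $P$ and $Q$ are such paths. If neither starts at $r'$, then their initial segments up to the first matching edge are compatible $S'\dash T'$-paths in $H'$, and (G2) applies. In either case, one of $P,Q$ contains $r'$. Symmetrically, one of them contains $r''$. Both vertices lie on the cap $C$, so the same path, say $P$, contains both. Then $Q$ has one end in $S'$ and the other in $T''$. Hence $Q$ and the subpath of $P$ between $r'$ and $r''$ cross with respect to $\sigma$, contradicting Claim~\ref{claim:disc}.
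\end{claimproof}

An $S\dash T$-path in $H-r$ can contain the subdividing vertex, if there is one, only as an end. It therefore contains a path in $J$ from $S'\cup\{r'\}$ to $T''\cup\{r''\}$. So Claim~\ref{claim:across} implies (G2) for $H$.

To prove (G1), suppose that compatible paths $P$ and $Q$ cross with respect to the boundary of $H$. We may assume that $Q$ avoids $C$, so $Q$ lies in $J$ and has its ends in $S'\cup T''$. Removing these ends splits the boundary of $H$ into two intervals. The boundary vertices on $C$ are consecutive, so one of these intervals, $I$, contains none of them. Exactly one end $x$ of $P$ lies in $I$. Let $P'$ be the subpath of $P$ from $x$ to its first vertex on $C$, or all of $P$ if there is no such vertex. Then $P'$ lies in $J$, and its other end $y$ is a member of $\sigma$ outside $I$.

Removing the ends of $Q$ also splits $\sigma$ into two intervals, and by Claim~\ref{claim:disc} the vertices $x$ and $y$ lie in the same one. If $Q$ has both ends in $S'$ or both ends in $T''$, then $I$ is one of these intervals, a contradiction. So $Q$ has ends $s'_j$ and $t''_\ell$ for some $j,\ell$. Then $I=\{s'_i:i>j\}\cup\{t''_i:i>\ell\}$, and the two intervals of $\sigma$ are
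\[
\{s'_i:i>j\}\cup\{t''_i:i<\ell\}\cup\{r''\}\qquad\text{and}\qquad\{s'_i:i<j\}\cup\{t''_i:i>\ell\}\cup\{r'\}.
\]
As $x\in I$ and $y\notin I$, either $x\in S'$ and $y\in T''\cup\{r''\}$, or $x\in T''$ and $y\in S'\cup\{r'\}$. In both cases $P'$ and $Q$ contradict Claim~\ref{claim:across}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counterexample}]
We define blocks $H_m$ with $|S|=|T|=m$. Let $H_1$ be the path $s_1rt_1$, with no caps. It is trivially good. Given $H_m$, take four disjoint copies of it. Let $L$ be the left join of the first two, with root $r_L$ and subdividing vertex $s$. Let $R$ be the right join of the other two, with root $r_R$ and subdividing vertex $t$. The second sequence of $L$ and the first sequence of $R$ both have length $m$, so we may let $H_{m+1}$ be the plain join of $L$ and $R$, with root $r$.

By Lemma~\ref{lem:join}, every $H_m$ is good. Among three disjoint paths at most one contains the root, so by (G2) there are no three pairwise compatible $S\dash T$-paths in $H_m$.

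By induction, $H_m$ has a family $\mathcal P_m$ of $m$ disjoint $S\dash T$-paths. Indeed, the four copies of $\mathcal P_m$ in $H_{m+1}$ are linked by the matching edges into $m$ disjoint paths, and $s\,r_L\,r\,r_R\,t$ is one more.

A join adds one edge at each vertex of $T'\cup S''\cup\{r',r''\}$, and removes these vertices from the boundary. The new vertices have degree two. So, inductively, all boundary vertices have degree at most two and all other vertices have degree at most three. Every cap has length at most three, so paths at distance at least four are compatible. Thus $G=H_m$, $X=S$ and $Y=T$ prove the case $(d,\Delta)=(4,3)$.

For $(d,\Delta)=(3,4)$, contract the edge between the subdividing vertex and the root in every left and right join used to build $H_m$. Let $G$ be the resulting graph, and let $X$ and $Y$ be the images of $S$ and $T$. The contracted edges form a matching, so $G$ has maximum degree at most four. Each of them lies on a path of $\mathcal P_m$, so $G$ still has $m$ disjoint $X\dash Y$-paths. Every cap of length three contains a contracted edge, so the image of each cap has diameter at most two in $G$. Finally, the preimage of an $X\dash Y$-path of $G$ contains an $S\dash T$-path of $H_m$. Three $X\dash Y$-paths pairwise at distance at least three would therefore give three pairwise compatible $S\dash T$-paths in $H_m$, which do not exist.
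\end{proof}

\end{document}
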